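\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\delb}{\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Berezin's Condition]
{K\"ahler Manifolds Satisfying Berezin's Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on a complete K\"ahler manifold satisfying Berezin's condition
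the Bergman kernel is a constant multiple of the volume form. If the K\"ahler
form is exact, the manifold is Stein, contractible and has non-positive Ricci
curvature, and it is flat whenever its scalar curvature vanishes.
\end{abstract}
\maketitle

\section{Introduction}

Berezin~\cite{berezin} quantized a K\"ahler manifold with potential $\Phi$ by
means of the holomorphic functions that are square integrable with the weight
$e^{-\Phi/\hbar}$. His proof of the correspondence principle rests on two
assumptions. The potential should continue analytically to all pairs of points,
and the reproducing kernel should be a constant multiple of $e^{\Phi/\hbar}$
for a set of values of $\hbar$ accumulating at zero. We call the second
assumption Berezin's condition. Its version for line bundles underlies the
regular quantizations of Cahen, Gutt and Rawnsley~\cite{cgr1,cgr2}.

Karabegov~\cite{kar} and Reshetikhin and Takhtajan~\cite{rt} showed that neither
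assumption is needed when $\hbar$ is a formal parameter. In~\cite{rt} Berezin's
integral is replaced by its Laplace expansion. This gives an associative product
on every K\"ahler manifold, and the unit $e_\hbar$ of this product plays the
role of the reproducing kernel. The authors of~\cite{rt} remark that Berezin's
condition leaves essentially only flag varieties and their generalizations.

It has proved difficult to turn this remark into a theorem. Flag varieties and
homogeneous bounded domains do satisfy the condition, see~\cite{cgr1,lm1,lm2},
and Arezzo, Loi and Zuddas~\cite{alz} conjectured that compact examples are
homogeneous. Without compactness this is false. Bi, Feng and Tu~\cite{bft} found
inhomogeneous examples with a global potential, and Cannas Aghedu and
Loi~\cite{cal} showed that the Simanca metric on the blow-up of $\CC^2$ has
$e_\hbar=1$, exactly as the flat metric does. The basic known consequence of the
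condition is local: the coefficients of the expansion of the reproducing kernel,
beginning with the scalar curvature, are constant. Rigidity was deduced from
this for special families, such as radial metrics, see~\cite{lsz} and the
discussion in~\cite{cal}.

In this paper we show that, although homogeneity fails, its main global
consequences survive. Let $M$ be a complete K\"ahler manifold of dimension $n$
satisfying Berezin's condition. No symmetry, curvature bound or boundary
regularity is assumed. We prove that the Bergman kernel of the complex manifold
$M$, which does not depend on any metric, is a constant multiple of the volume
form (Theorem~\ref{densities} and Corollary~\ref{bergman}). On a bounded domain
the Ricci form is therefore minus the Bergman metric. If the K\"ahler form is
exact, as in Berezin's paper, then $M$ is a Stein manifold diffeomorphic to
$\RR^{2n}$ and his first assumption follows from the second
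(Proposition~\ref{exact}). Moreover, the Ricci curvature is non-positive, the
condition holds on a whole interval of values of $\hbar$, and the scalar
curvature vanishes only for the flat space (Theorems~\ref{ricci}
and~\ref{flat}). In particular, the only complete metric with a global potential
and with $e_\hbar=1$, the case considered in~\cite[Section 2.3]{rt}, is the flat
one.

All this follows from two exact mean value formulas on the sublevel sets of the
Calabi function~\cite{calabi}, one for holomorphic functions and one for
holomorphic $n$-forms. The second is obtained from the first by reversing the
sign of $\hbar$ in the formal integral of~\cite{rt}. The idea behind this step
is Karabegov's dual $\star$-product~\cite{kar}, together with the description
of formal integrals through integration by parts in~\cite{ks}. For
K\"ahler--Einstein metrics the expansions for functions and for $n$-forms were
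compared by Ebenfelt, Xiao and Xu~\cite{exx}. We do not classify the manifolds
satisfying Berezin's condition, and we do not settle the conjecture
of~\cite{alz} in the compact case.

Section 2 shows that Berezin's condition makes the Calabi function proper and
the formal unit constant. From these two properties we derive the mean value
formulas in Section 3 and compute the Bergman kernels in Section 4. Section 5
treats manifolds with a global potential. The duality between the two formal
integrals is proved in the Appendix.

\section{Berezin's condition}

\subsection{Notation}
Let $M$ be a connected K\"ahler manifold of dimension $n$. In local coordinates,
with a local potential $\Phi$, put $H=(h_{i\bar j})=(\del_i\delb_j\Phi)$,
$\Psi=\log\det H$ and
\begin{equation*}
\omega=\frac{\sqrt{-1}}{2}\del\delb\Phi,\qquad
\Ric=-\frac{\sqrt{-1}}{2}\del\delb\Psi,\qquad
d\mu=\frac{\omega^n}{\pi^n n!}.
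\end{equation*}
The canonical bundle $K_M$ carries the metric with
$|dz^1\wedge\dots\wedge dz^n|^2=1/\det H$. For a real number $k\geq0$, which
stands for $1/\hbar$, a \emph{bundle of level $k$} is a Hermitian holomorphic
line bundle with local holomorphic frames of squared norm $e^{-k\Phi}$. The
\emph{Bergman density} of a Hermitian holomorphic line bundle $L$ is
\begin{equation*}
\rho_L(v)=\sum_j|s_j(v)|^2=\sup_{s\neq0}\frac{|s(v)|^2}{\int_M|s|^2d\mu}.
\end{equation*}
Here $s$ runs over the Hilbert space of square integrable holomorphic sections
and $\{s_j\}$ is an orthonormal basis. If this space is zero, then $\rho_L=0$.

\begin{definition}
The manifold $M$ satisfies \emph{Berezin's condition} if for every $k$ in some
unbounded set $\Lambda\subset(0,\infty)$ there is a bundle $L_k$ of level $k$
whose Bergman density is a constant $c_k>0$.
\end{definition}

When $\Phi$ is global and $L_k$ is the trivial bundle with the metric
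$e^{-k\Phi}$, this is Berezin's second assumption. The requirement $e_\hbar=1$
of~\cite{rt} means that $c_k=k^n$.

We will use the H\"ormander--Demailly theorem~\cite{dem} in the following form.
Let $Y$ be a Stein manifold with a K\"ahler form $\omega$, let $\e>0$, and let
$\varphi$ be a plurisubharmonic function with
$\frac{\sqrt{-1}}{2}\del\delb\varphi\geq\e\omega$. Then every $\delb$-closed
$(n,1)$-form $f$ for which the right-hand side below is finite equals
$\delb u$, where
\begin{equation}\label{L2}
\int_Y|u|^2e^{-\varphi}d\mu\leq C_\e\int_Y|f|^2e^{-\varphi}d\mu .
\end{equation}
The same holds for $(0,1)$-forms if
$\frac{\sqrt{-1}}{2}\del\delb\varphi+\Ric\geq\e\omega$.

\subsection{The Calabi function}
For a real-analytic metric the Calabi function
\begin{equation*}
D_v(x)=D(x,v)=\Phi(x,\bar x)+\Phi(v,\bar v)-\Phi(x,\bar v)-\Phi(v,\bar x)
\end{equation*}
is defined near the diagonal (it is $-\phi$ in the notation of~\cite{rt}). The
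function $D_v$ is a K\"ahler potential with a non-degenerate minimum at $v$.
Choose coordinates with $H(v)=\id$ and put
\begin{equation*}
\xi^j(x)=-\frac{\del D(x,v)}{\del\bar v^j},\qquad
\zeta_v=d\xi^1\wedge\dots\wedge d\xi^n .
\end{equation*}
The functions $\xi=(\xi^1,\dots,\xi^n)$ are holomorphic coordinates centered at
$v$, the Bochner coordinates. Near $v$ we have
\begin{equation}\label{zeta}
|\zeta_v(x)|^2=
e^{\Psi(x,\bar v)+\Psi(v,\bar x)-\Psi(x,\bar x)-\Psi(v,\bar v)}.
\end{equation}

\begin{definition}
The Calabi function is \emph{proper} if every $v\in M$ lies in the complement
$X_v$ of an analytic subset of $M$ such that $D_v$ extends to a real-analytic
exhaustion function on $X_v$ and $\xi$ extends to a holomorphic map
$X_v\to\CC^n$.
\end{definition}

In this case $X_v$ is connected, so $D_v$ is a K\"ahler potential on all of
$X_v$ and $X_v$ is Stein.

\begin{lemma}\label{proper}
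If $M$ is complete and satisfies Berezin's condition, then the metric is
real-analytic and the Calabi function is proper.
\end{lemma}

\begin{proof}
Let $B_k$ be the reproducing kernel of $L_k$. In a local frame
$B_k(x,\bar x)=c_ke^{k\Phi}$, so $\Phi$ is real-analytic. The function
\begin{equation*}
\psi(x,v)=\bigl(c_k^{-2}|B_k(x,v)|^2\bigr)^{1/k},
\end{equation*}
where $|\cdot|$ is the Hermitian norm, is continuous on $M\times M$, takes values
in $[0,1]$, and equals $e^{-D}$ near the diagonal. It is real-analytic outside a
complex analytic subset of $M\times\overline M$. By analytic continuation it does
not depend on $k\in\Lambda$. We put $D=-\log\psi$ and
$X_v=\{\psi(\cdot,v)>0\}$. The formula
$\xi^j=k^{-1}\del_{\bar v^j}\log B_k(x,\bar v)-\delb_j\Phi(v)$ extends $\xi$ to
$X_v$. It remains to show that the sets $\{D_v\leq\tau\}$ are compact.

Fix $k\in\Lambda$. The sections of $L_k$ define a holomorphic map $\iota$ from
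$M$ to a projective Hilbert space, which pulls the Fubini--Study form back to
$k\omega$. The distance between $\iota(x)$ and $\iota(y)$ is
$\sigma(x,y)=\arccos\psi(x,y)^{k/2}$. Thus $\sigma$ is $\sqrt k$-Lipschitz in
each variable, and $D=-\frac2k\log\cos\sigma$. On the geodesic ball of radius
$r<\pi/(2\sqrt k)$ about $x$ this gives
$|\nabla D_x|\leq 2k^{-1/2}\tan(\sqrt k\,r)$. The Riemannian Laplacian of $D_x$
is $4n$, and the ball is relatively compact. By the divergence theorem its volume
$W(r)$ satisfies
\begin{equation*}
4nW(r)\leq 2k^{-1/2}\tan(\sqrt k\,r)\,W'(r)
\end{equation*}
for almost all $r$. Hence $W(r)/\sin^{2n}(\sqrt k\,r)$ is non-decreasing, and
$W(r)$ has a positive lower bound independent of $x$.

If $D_v(x)\leq\tau$, then $\sigma(x,v)\leq\sigma_0<\pi/2$, where $\sigma_0$
depends only on $\tau$. Take $r$ with $2\sqrt k\,r=\pi/2-\sigma_0$. On the ball
of radius $r$ about such a point $x$, the function $\psi(\cdot,v)$ is bounded
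below by a positive constant independent of $x$. Since
$\int_M\psi(\cdot,v)^kd\mu=1/c_k$, the number of pairwise disjoint balls of this
kind is bounded. So the closed set $\{D_v\leq\tau\}$ is bounded, and therefore
compact.
\end{proof}

\subsection{The formal unit}
For a germ $F$ at $v$, denote by $\la F\ra_v\in\CC[[\hbar]]$ the Laplace
expansion at the point $v$ of the integral
\begin{equation*}
\hbar^{-n}\int F(x)e^{-D_v(x)/\hbar}d\mu(x).
\end{equation*}
Its constant term is $F(v)$, and each coefficient depends on a finite jet of $F$.
The non-normalized product of~\cite{rt} is
\begin{equation}\label{bullet}
(f_1\bullet f_2)(v)=\la f_1(v,\bar x)f_2(x,\bar v)\ra_v ,
\end{equation}
and it is associative by~\cite[Lemma 3.4]{rt}. We say that \emph{the formal unit
is constant} if there is a series $a\in1+\hbar\RR[[\hbar]]$ such that
\begin{equation}\label{unit}
\la g\ra_v=a\,g(v)
\end{equation}
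for all $v\in M$ and all holomorphic germs $g$ at $v$. Equivalently, the unit
$e_\hbar$ of the product $\bullet$ is the constant $a^{-1}$.
By~\cite[Lemma 3.7]{rt},
\begin{equation}\label{A}
a=1+\hbar A+O(\hbar^2),\qquad
A=\frac12\sum_{i,j}h^{i\bar j}\del_i\delb_j\Psi .
\end{equation}
So the trace of $\Ric$ with respect to $\omega$ is the constant $-2A$.

\begin{lemma}\label{constant}
If $M$ is complete and satisfies Berezin's condition, then the formal unit is
constant. If $c_k=k^n$, then $a=1$.
\end{lemma}

\begin{proof}
Fix $l\in\Lambda$ and let $\iota$ be the corresponding map to the projective
space. Regard $B_k(\cdot,v)$ as a section of $L_k$ by choosing a unit vector in
the fiber over $v$. Let $\mathcal R_v$ be the algebra of holomorphic functions on
$X_v$ generated by the quotients $s/B_l(\cdot,v)$, where $s$ is a square
integrable holomorphic section of $L_l$. Since $\iota$ is an immersion,
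$\mathcal R_v$ contains local coordinates at every point of $X_v$. Each such $s$
is bounded, so every $g\in\mathcal R_v$ satisfies $|g|\leq Ce^{ND_v}$ for some
$C$ and $N$. For large $k\in\Lambda$ the section $gB_k(\cdot,v)$ is therefore
bounded and square integrable, and it extends holomorphically to $M$. The
reproducing property gives
\begin{equation}\label{reproduce}
\int_{X_v}g\,e^{-kD_v}d\mu=g(v)/c_k .
\end{equation}

The set $Z_v=\{D_v=0\}$ is the fiber of $\iota$ through $v$. It is discrete and
compact, hence finite, and $D_{v'}=D_v$ for $v'\in Z_v$. By Lemma~\ref{proper},
the part of the integral~\eqref{reproduce} outside any neighborhood of $Z_v$ is
exponentially small. Taking $g=1$ we find that $k^n/c_k\to\#Z_v$. Thus
$m=\#Z_v$ does not depend on $v$.

Choose disjoint neighborhoods $U_1,\dots,U_m$ of the points of $Z_v$, each with
coordinates belonging to $\mathcal R_v$. For $x$ near $v$ the function $D_v$ is
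small on $Z_x$, so $Z_x$ lies in the union of the $U_j$. It has $m$ points and
$\iota$ is injective on each $U_j$, so it has exactly one point $\gamma_j(x)$ in
each $U_j$. We have $g\circ\gamma_j=g$ for $g\in\mathcal R_v$. Hence $\gamma_j$
is holomorphic, and it preserves $\omega$ and $D_v$ because
$\iota\circ\gamma_j=\iota$. All points of $Z_v$ thus make the same contribution
to~\eqref{reproduce}. It follows that $\la g\ra_v$ is the asymptotic expansion of
$g(v)k^n/(mc_k)$ in powers of $\hbar=1/k$. This proves~\eqref{unit} for
$g\in\mathcal R_v$, with $a$ independent of $v$. Every finite holomorphic jet at
$v$ is the jet of an element of $\mathcal R_v$, so~\eqref{unit} holds in general.
If $c_k=k^n$, then $m=1$ and $a=1$.
\end{proof}

The following local statement is proved in the Appendix.

\begin{proposition}\label{dual}
If the formal unit is constant, then there is a series
$\tilde a\in1+\hbar\RR[[\hbar]]$ such that
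$\la g\,|\zeta_v|^2\ra_v=\tilde a\,g(v)$ for all $v\in M$ and all holomorphic
germs $g$ at $v$.
\end{proposition}

\section{Mean value formulas}

In this section and the next we assume only that \emph{the metric is
real-analytic, the Calabi function is proper and the formal unit is constant}. By
Lemmas~\ref{proper} and~\ref{constant}, this covers every complete manifold
satisfying Berezin's condition.

\subsection{Below the first critical value}
Fix $v\in M$ and write $D=D_v$. For $\tau>0$ let $\Omega_\tau$ be the connected
component of $\{D<\tau\}$ containing $v$. Let $T\in(0,\infty]$ be the supremum of
those $\tau$ for which $v$ is the only critical point of $D$ in
$\overline{\Omega}_\tau$, and put $\Omega=\bigcup_{\tau<T}\Omega_\tau$. Every
component of a sublevel set contains a local minimum of $D$. Therefore
$\Omega\cap\{D<\tau\}=\Omega_\tau$ for $\tau<T$, and $D:\Omega\to[0,T)$ is a
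proper map.

\begin{lemma}\label{below}
Let $g$ be a holomorphic function and $\alpha$ a holomorphic $n$-form on
$\Omega$. For $0<\tau<T$,
\begin{equation}\label{mean}
\int_{\Omega_\tau}g\,d\mu=g(v)V(\tau),\qquad
\int_{\Omega_\tau}(\alpha,\zeta_v)\,d\mu=(\alpha,\zeta_v)(v)\,\widetilde V(\tau),
\end{equation}
where $(\cdot\,,\cdot)$ is the Hermitian metric on $K_M$ and
\begin{equation*}
V(\tau)=\int_{\Omega_\tau}d\mu,\qquad
\widetilde V(\tau)=\int_{\Omega_\tau}|\zeta_v|^2d\mu .
\end{equation*}
The functions $V$ and $\widetilde V$ are real-analytic on $[0,T)$, and their
Taylor series at $0$ do not depend on $v$.
\end{lemma}

\begin{proof}
For a real-analytic function $F$ on $\Omega$ put
$m_F(\tau)=\int_{\Omega_\tau}Fd\mu$. The flow of the real-analytic vector field
$\nabla D/|\nabla D|^2$ shows that $m_F$ is real-analytic on $(0,T)$. By the
analytic Morse lemma $D$ is a sum of squares in suitable real coordinates at $v$.
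So for small $\tau$ the function $m_F$ is a convergent series
$\sum_{j\geq0}m_j\tau^{n+j}$, and
\begin{equation*}
\la F\ra_v=\sum_{j\geq0}(n+j)!\,m_j\hbar^j .
\end{equation*}
Thus $\la F\ra_v$ determines $m_F$ on $[0,T)$. Now apply~\eqref{unit} to $g$ and
Proposition~\ref{dual} to the germ $\alpha/\zeta_v$.
\end{proof}

\subsection{Absence of critical points}

\begin{proposition}\label{nocrit}
One has $T=\infty$.
\end{proposition}

\begin{proof}
Suppose that $T<\infty$, so that $\Omega=\Omega_T$. The compact set $\del\Omega$
contains a critical point $p$ of $D$. Otherwise $\Omega$ would have a smooth
boundary, and the gradient flow would show that $T$ is not the supremum.

Near $p$ the difference $D-D_p$ is pluriharmonic and has a critical point at
$p$. Hence $D=T+D_p+2\re q$, where $q$ is holomorphic and vanishes to second
order at $p$. A complex quadratic form can be diagonalized by a unitary change of
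variables. So there are coordinates $w_j=x_j+\sqrt{-1}\,y_j$ centered at $p$ with
\begin{equation*}
D_p=|w|^2+O(|w|^3),\qquad q=q_2+O(|w|^3),\qquad
q_2=\sum_jb_jw_j^2,
\end{equation*}
where $b_1\geq\dots\geq b_n\geq0$. The quadratic part of $D-T$ is
\begin{equation*}
Q=|w|^2+2\re q_2=\sum_j\bigl((1+2b_j)x_j^2+(1-2b_j)y_j^2\bigr).
\end{equation*}
Take a small ball $U=\{|w|<r\}$ whose closure does not contain $v$ and on which
$D_p\geq\frac23|w|^2$. Then
\begin{equation}\label{peak}
\re q\leq\tfrac12(D-T)-\tfrac13|w|^2\quad\text{on }U .
\end{equation}

We first localize the mean value formula at $p$. Let $0\leq\theta\leq1$ be a
smooth function with compact support in $U$, equal to $1$ for $|w|\leq r/2$. The
set $Y=\{D<T+r^2/12\}$ is Stein and relatively compact in $X_v$.
By~\eqref{peak}, $\re q\leq-\delta=-r^2/24$ at the points of $Y$ where
$d\theta\neq0$. Apply~\eqref{L2} on $Y$ with $\varphi$ a large fixed multiple of
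$D$. For every $\lambda>0$ we get a function $u$ with
$\delb u=e^{\lambda q}\delb\theta$ and
$\|u\|_{L^2(Y)}\leq Ce^{-\delta\lambda}$. It is holomorphic near $v$, so also
$|u(v)|\leq Ce^{-\delta\lambda}$. The function $g=\theta e^{\lambda q}-u$ is
holomorphic on $Y$. By~\eqref{mean},
$\int_\Omega\chi(D)g\,d\mu=g(v)\int_\Omega\chi(D)\,d\mu$ for every bounded Borel
function $\chi$. Therefore
\begin{equation}\label{small}
\Bigl|\int_\Omega\theta\,\chi(D)\,e^{\lambda q}d\mu\Bigr|
\leq Ce^{-\delta\lambda}\sup|\chi|,
\end{equation}
with $C$ independent of $\chi$ and $\lambda$. We show that this is impossible.

\emph{Case 1: $b_1\leq1/2$.} On $\Omega\cap U$ we have
$|x|^2\leq Q\leq C|w|^3$. Since $\im q_2=2\sum b_jx_jy_j$, this gives
$|\im q|\leq C|w|^{5/2}$ on $\Omega\cap U$. Take $\chi=1$ and let $\lambda$ be
large. By~\eqref{peak}, the part of the integral with $|w|>\lambda^{-9/20}$ is
$O(\exp(-\lambda^{1/10}/3))$. On the remaining part $\lambda\im q$ tends to zero
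uniformly, so $\re e^{\lambda q}\geq\frac12|e^{\lambda q}|$. Moreover,
$|e^{\lambda q}|$ is bounded below for $|w|\leq\lambda^{-1/2}$.
Thus~\eqref{small} implies that the volume of $\Omega\cap\{|w|\leq t\}$ is
$O(t^N)$ for every $N$ as $t\to0$.

On the other hand, $\Omega$ is a connected component of a semianalytic set, so it
is semianalytic. By the curve selection lemma~\cite{loj} there is a real-analytic
arc $\gamma$ with $\gamma(0)=p$ and $\gamma(t)\in\Omega$ for small $t>0$. Then
$D(\gamma(t))\leq T-ct^N$ for some $c>0$ and $N\geq1$. Hence $\Omega$ contains
the ball of radius $c't^N$ about $\gamma(t)$ for some $c'>0$. This contradicts
the volume estimate.

\emph{Case 2: $b_1>1/2$.} The open cone $\Gamma=\{Q<0\}$ is either connected or
consists of two components exchanged by $w\mapsto-w$. If $S\subset\Gamma$ is
compact and connected, then $tS\subset\{D<T\}$ for all small $t>0$. These sets
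either all lie in $\Omega$ or are all disjoint from it, and the alternative
depends only on the component of $\Gamma$ containing $S$. Let $\Gamma_0$ be the
union of the components for which the first alternative holds.

The set $\Gamma_0$ is not empty. Indeed, let $\eta$ be the unit vector of the
$y_1$-axis and fix a small $t_0>0$. Near $p$ the function $D$ is strictly concave
in the direction $\eta$, so $D(s\eta)<T$ for $0<|s|\leq t_0$. If $w\in\Omega$ is
close to $p$, then $D$ decreases along one of the two segments from $w$ to
$w\pm t_0\eta$. The endpoint of that segment lies in $\Omega$ and is close to
$\pm t_0\eta$. Hence $\pm t_0\eta\in\Omega$ and $\pm\eta\in\Gamma_0$ for this
choice of sign.

Let $\chi_0$ be continuous with compact support in $(-\infty,0)$.
In~\eqref{small} take $\chi(\tau)=\chi_0(\lambda(\tau-T))$, replace $w$ by
$\lambda^{-1/2}w$ and multiply by $\lambda^n$. By~\eqref{peak} the integrand is
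dominated by $Ce^{-|w|^2/3}$. Letting $\lambda\to\infty$ we get
$\int_{\Gamma_0}\chi_0(Q)e^{q_2}dx\,dy=0$. The integrand is even, so
\begin{equation*}
\int_{\CC^n}\chi_0(Q)e^{q_2}dx\,dy=0 .
\end{equation*}
Now $|e^{-Q/2+q_2}|=e^{-|w|^2/2}$. So the image of $e^{-Q/2+q_2}dx\,dy$ under the
map $Q$ is a finite complex measure $\nu$ on $\RR$, and we have shown that it is
supported in $[0,\infty)$. Consequently
\begin{equation*}
G(s)=\int e^{-(s-1/2)t}d\nu(t)
\end{equation*}
is holomorphic for $\re s>1/2$. For real $s$ near $1/2$ it equals the Gaussian
integral $\int_{\CC^n}e^{-sQ+q_2}dx\,dy$, and therefore
\begin{equation*}
G(s)^2\prod_{j=1}^n\bigl(s^2-4s(s-1)b_j^2\bigr)=\pi^{2n}.
\end{equation*}
This identity must hold in the whole half-plane. But the first factor of the
product vanishes at $s=4b_1^2/(4b_1^2-1)>1$, a contradiction.
\end{proof}

\begin{theorem}\label{meanvalue}
For every $v\in M$ the point $v$ is the only critical point of $D_v$ on $X_v$,
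and $X_v$ is diffeomorphic to $\RR^{2n}$. The formulas~\eqref{mean} hold with
$\Omega_\tau=\{D_v<\tau\}$ for all $\tau>0$ and all $g$ and $\alpha$ holomorphic
on $X_v$. The functions $V$ and $\widetilde V$ do not depend on $v$.
\end{theorem}

\begin{proof}
Since $X_v$ is connected and $T=\infty$, we have $\Omega=X_v$. An exhaustion
function whose only critical point is a non-degenerate minimum identifies $X_v$
with $\RR^{2n}$ through its gradient flow. The rest is Lemma~\ref{below}.
\end{proof}

In particular, $D_v>0$ away from $v$, and $M$ is simply connected.

\section{The Bergman kernel}

\subsection{Bergman densities at all levels}
For $k\geq0$ define
\begin{equation*}
c(k)=\Bigl(\int_0^\infty e^{-k\tau}dV(\tau)\Bigr)^{-1},\qquad
\tilde c(k)=\Bigl(\int_0^\infty e^{-k\tau}d\widetilde V(\tau)\Bigr)^{-1},
\end{equation*}
where the inverse of a divergent integral is $0$.

\begin{theorem}\label{densities}
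Let $M$ be a complete K\"ahler manifold satisfying Berezin's condition or, more
generally, a real-analytic K\"ahler manifold with proper Calabi function and
constant formal unit. For every $k\geq0$ and every bundle $L$ of level $k$, the
Bergman densities of $L$ and of $K_M\otimes L$ are constant:
\begin{equation*}
\rho_L=c(k),\qquad\rho_{K_M\otimes L}=\tilde c(k).
\end{equation*}
\end{theorem}

\begin{proof}
Fix $v$. Over $X_v$ the metric of $L$ multiplied by $e^{kD_v}$ is flat. Since
$X_v$ is simply connected, $L$ has a holomorphic frame $e$ over $X_v$ with
$|e|^2=e^{-kD_v}$. Let $s=\alpha\otimes e$ be a square integrable holomorphic
section of $K_M\otimes L$, and put
$J(\tau)=\int_0^\tau e^{-kt}d\widetilde V(t)$. We have $|\zeta_v(v)|=1$.
Theorem~\ref{meanvalue} and the Cauchy--Schwarz inequality give
\begin{equation*}
|s(v)|\,J(\tau)=\Bigl|\int_{\Omega_\tau}(\alpha,\zeta_v)e^{-kD_v}d\mu\Bigr|
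\leq\|s\|\,J(\tau)^{1/2}.
\end{equation*}
Letting $\tau\to\infty$ we obtain $\rho_{K_M\otimes L}(v)\leq\tilde c(k)$. If
$\tilde c(k)>0$, the section $\zeta_v\otimes e$ is square integrable on $X_v$. It
therefore extends holomorphically across the analytic set $M\setminus X_v$, and it
gives equality. The proof for $L$ is the same, with the first formula
in~\eqref{mean} and the section $e$.
\end{proof}

\subsection{The level zero}
The norm of a holomorphic $n$-form does not depend on the metric. So the Bergman
kernel form $(\sqrt{-1})^{n^2}\sum\alpha_j\wedge\bar\alpha_j$, where
$\{\alpha_j\}$ is an orthonormal basis of such forms, is an invariant of the
complex manifold $M$. Theorem~\ref{densities} for $k=0$ and the trivial bundle
reads as follows.

\begin{corollary}\label{bergman}
On a complete K\"ahler manifold satisfying Berezin's condition, the Bergman kernel
form is a constant multiple, possibly zero, of $\omega^n$. If $M$ is a bounded
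domain in $\CC^n$ with Bergman kernel $B$, then there is a constant $C>0$ such
that
\begin{equation*}
\det H=C\,B(z,\bar z),\qquad
\Ric=-\frac{\sqrt{-1}}{2}\del\delb\log B(z,\bar z).
\end{equation*}
\end{corollary}

\begin{corollary}
Let $\omega$ be a complete K\"ahler metric on a bounded domain which satisfies
Berezin's condition. Then $\omega$ is Einstein if and only if it is a constant
multiple of the Bergman metric. If the Bergman metric or the complete
K\"ahler--Einstein metric of a smoothly bounded strongly pseudoconvex domain
satisfies Berezin's condition, then the domain is biholomorphic to the ball.
\end{corollary}

\begin{proof}
The first statement follows from the formula for $\Ric$. In both cases of the
second statement the Bergman metric is therefore Einstein. For $n\geq2$ a smoothly
bounded strongly pseudoconvex domain with Einstein Bergman metric is biholomorphic
to the ball, by the theorem of Huang and Xiao~\cite{hx}. For $n=1$ it suffices to
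recall that $M$ is simply connected.
\end{proof}

\begin{remark}
For a homogeneous metric Corollary~\ref{bergman} is evident, since both forms are
invariant. For an inhomogeneous example take the metric of~\cite{bft} on the
domain $\{t<1\}\subset\CC^2$, where $t=|w|^2e^{|z|^2}$, with the potential
$\frac12|z|^2-\log(1-t)$. Here
\begin{equation*}
\det H=\frac{e^{|z|^2}}{2}\,\frac{1+t}{(1-t)^3},\qquad
B=\frac{e^{|z|^2}}{\pi^2}\sum_{j\geq0}(j+1)^2t^j
=\frac{e^{|z|^2}}{\pi^2}\,\frac{1+t}{(1-t)^3}.
\end{equation*}
\end{remark}

\section{Manifolds with a global potential}

\subsection{Berezin's first assumption}

\begin{proposition}\label{exact}
Let $M$ be complete and satisfy Berezin's condition, and let $\omega$ be exact.
Then $X_v=M$ for all $v$. In particular, the kernels $B_k$ have no zeros and $M$
is a Stein manifold diffeomorphic to $\RR^{2n}$. The metric has a global potential
which continues to a holomorphic function $\Phi(x,\bar y)$ on
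$M\times\overline M$.
\end{proposition}

\begin{proof}
Write $\omega=d\beta$ with $\beta$ real. For every real $k>0$ the unitary
connection $d-2\sqrt{-1}\,k\beta$ on the trivial smooth line bundle has curvature
of type $(1,1)$ and defines a bundle of level $k$. Its holomorphic frame $e$ over
$X_v$, with $|e|^2=\psi(\cdot,v)^k$, is bounded and so extends to $M$. Fix
$l\in\Lambda$. If $B_l(\cdot,v)$ vanished to order $\nu>0$ along some
hypersurface, then $e$ would vanish there to order $k\nu/l$. This number cannot be
an integer for all $k>0$. Hence $B_l$ has no zeros and $X_v=M$.

By Theorem~\ref{meanvalue}, $M$ is Stein and diffeomorphic to $\RR^{2n}$. Write
$B_l$ in a global holomorphic frame of $L_l$. Since $M\times\overline M$ is simply
connected, $l^{-1}\log(B_l/c_l)$ has a holomorphic branch which is real on the
diagonal. This is the required potential.
\end{proof}

\subsection{The Ricci curvature}
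By Lemmas~\ref{proper} and~\ref{constant} and Proposition~\ref{exact}, the
following theorem applies to every complete manifold with exact K\"ahler form
which satisfies Berezin's condition. Its hypothesis involves only the formal unit,
so it also gives a way back from the formal integral to the convergent one.

\begin{theorem}\label{ricci}
Suppose that the metric has a global potential $\Phi$ which continues
holomorphically to $M\times\overline M$, that every $D_v$ is an exhaustion
function on $M$, and that the formal unit is constant. Then $\tilde c(k)>0$ for
all $k>0$, and
\begin{equation*}
-2A\,\omega\leq\Ric\leq0,
\end{equation*}
where $A$ is the constant in~\eqref{A}. Moreover, $c(k)>0$ for all real $k>2A$.
Thus Berezin's condition holds for all $\hbar>0$ with $2A\hbar<1$.
\end{theorem}

\begin{proof}
The Calabi function is proper, with $X_v=M$, so the results of Sections 3 and 4
apply. In particular, $D\geq0$ on $M\times M$.

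Fix $v$ and a small coordinate ball $U$ centered at $v$. For every $x\in M$ the
function
\begin{equation*}
y\mapsto D(x,y)-\Phi(y,\bar y)+\sup_U\Phi
\end{equation*}
is pluriharmonic and non-negative on $U$. The gradient of a non-negative harmonic
function at the center of a ball is bounded by a constant times its value there.
This gives
\begin{equation}\label{harnack}
|\xi(x)|\leq C\,(1+D_v(x))\quad\text{for all }x\in M .
\end{equation}

Let $0<k'<k$ and put $\varphi=k'D_v+n\log|\xi|^2$. Let $\theta$ be a cut-off
function, equal to $1$ near $v$ and supported in a neighborhood on which $\xi$ is
a coordinate system. Applying~\eqref{L2} on the Stein manifold $M$, we find an
$(n,0)$-form $u$ with $\delb u=\delb\theta\wedge\zeta_v$ and
$\int_M|u|^2e^{-\varphi}d\mu<\infty$. It is holomorphic near $v$, and $u(v)=0$
because $|\xi|^{-2n}$ is not integrable at $v$. By~\eqref{harnack},
$e^{-kD_v}\leq Ce^{-\varphi}$. So the holomorphic form $\theta\zeta_v-u$ is square
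integrable with the weight $e^{-kD_v}$, and it does not vanish at $v$. The trivial
bundle with this weight has level $k$, and Theorem~\ref{densities} shows that
$\tilde c(k)>0$.

In local coordinates the equality $\rho_{K_M\otimes L}=\tilde c(k)$ now takes the
form
\begin{equation*}
\tilde c(k)\,e^{k\Phi}\det H=\sum_j|f_j|^2
\end{equation*}
with holomorphic $f_j$. The logarithm of the right-hand side is plurisubharmonic,
so $k\omega-\Ric\geq0$. Letting $k\to0$ we get $\Ric\leq0$. The trace of $-\Ric$
is $2A$, whence $\Ric\geq-2A\omega$.

Finally, let $k>k'>2A$. Then
$\frac{\sqrt{-1}}{2}\del\delb\varphi+\Ric\geq(k'-2A)\omega$, so the same
construction works for functions, with $\theta$ in place of $\theta\zeta_v$. It
gives $c(k)>0$.
\end{proof}

\subsection{The flat space}

\begin{theorem}\label{flat}
Let $M$ be a complete K\"ahler manifold with exact K\"ahler form which satisfies
Berezin's condition. Then either its scalar curvature is a negative constant, or
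$M$ is holomorphically isometric to the flat space $\CC^n$. The second alternative
holds whenever $c_k=k^n$, that is, whenever $e_\hbar=1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{ricci} we have $A\geq0$, and by Lemma~\ref{constant} we have $A=0$
when $c_k=k^n$. Suppose that $A=0$. Then $c(k)>0$ for every $k>0$, so every
multiple $k\omega$ is induced by a holomorphic immersion into a projective Hilbert
space. By the Gauss equation, the holomorphic sectional curvature of $\omega$ is
at most $4k$ for every $k>0$. Thus it is non-positive. Its average over the unit
sphere at any point is a multiple of the scalar curvature, which is zero. So the
curvature vanishes (compare the argument of Umehara~\cite{ume} for submanifolds of
$\CC^N$). Since $M$ is complete and simply connected, it is the flat space.
\end{proof}

\begin{remark}
Exactness cannot be omitted in this section. The Simanca metric is complete and
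has $c_k=k^2$ for all positive integers $k$~\cite{cal}, but it is not flat and its
Ricci curvature takes both signs. The examples of~\cite{bft} show that the first
alternative in Theorem~\ref{flat} does not imply homogeneity.
\end{remark}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Proposition~\ref{dual}]
Fix $v$. We work with formal series in $\hbar$ whose coefficients are
real-analytic germs at $v$, and we write $\Phi_i=\del_i\Phi$ and
$\Psi_i=\del_i\Psi$. Put
\begin{equation*}
f_1\star f_2=a^{-1}f_1\bullet f_2,\qquad(IF)(y)=a^{-1}\la F\ra_y .
\end{equation*}
The product $\star$ is associative. The formal differential operator
$I=\id+O(\hbar)$ is invertible and commutes with complex conjugation. For
holomorphic $g,g_1,g_2$ and arbitrary $F$, formulas~\eqref{bullet}
and~\eqref{unit} give
\begin{equation}\label{a1}
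g\star F=gF,\qquad F\star\bar g=F\bar g,\qquad
I(\bar g_1g_2)=\bar g_1\star g_2 .
\end{equation}
In particular, $Ig=g$ and $I\bar g=\bar g$.

Differentiate the identity $aF(y)=\la F(x,\bar y)\ra_y$ with respect to $y^i$.
Since $\del D(x,y)/\del y^i=\Phi_i(y,\bar y)-\Phi_i(y,\bar x)$, we obtain
\begin{equation}\label{a2}
\Phi_i\star F=\Phi_iF+\hbar\,\del_iF .
\end{equation}
Integration by parts with respect to $x^i$ gives
$\la\Phi_i(x,\bar x)-\Phi_i(x,\bar y)-\hbar\Psi_i(x,\bar x)\ra_y=0$. The middle
term is holomorphic in $x$, so
\begin{equation}\label{a3}
I(\Phi_i-\hbar\Psi_i)=\Phi_i .
\end{equation}

Consider the functional $\ell(G)=(I^{-1}G)(v)$. We claim that for all $F$ and $G$
\begin{equation}\label{a4}
\ell(IF\star G)=\ell\bigl(F(\cdot,\bar v)\,G\bigr).
\end{equation}
By~\eqref{a1} and associativity, $I(\bar gF)=\bar g\star IF$ for $F=\bar g_1g_2$.
Both sides are formal differential operators applied to $F$, so this holds for all
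$F$. Hence $\ell(\bar g\star G)=\overline{g(v)}\,\ell(G)$. For $F=\bar g_1g_2$ we
now get
\begin{equation*}
\ell(IF\star G)=\ell\bigl(\bar g_1\star(g_2G)\bigr)
=\overline{g_1(v)}\,\ell(g_2G),
\end{equation*}
which is~\eqref{a4}. Each coefficient in~\eqref{a4} depends on a finite jet of
$F$, so the claim follows.

Put $S(x)=\Psi(x,\bar v)+\Psi(v,\bar x)-\Psi(v,\bar v)$. Taking
$F=\Phi_i-\hbar\Psi_i$ in~\eqref{a4} and using~\eqref{a2} and~\eqref{a3}, we find
that for all $G$
\begin{equation}\label{a5}
\ell\bigl(\hbar\,\del_iG+G\,\del_i(D_v+\hbar S)\bigr)=0 .
\end{equation}
By complex conjugation the same holds with $\delb_i$ in place of $\del_i$.

Let $\ell_+(G)=\la G\,|\zeta_v|^2\ra_v$. By~\eqref{zeta}, this is the Laplace
expansion of the integral of $(\pi\hbar)^{-n}Ge^{-D_v/\hbar+S}$ with respect to
the Lebesgue measure. Let $\ell_-$ be the $\CC[[\hbar]]$-linear functional
obtained from the series $\ell_+$ by replacing $\hbar$ with $-\hbar$. Integration
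by parts shows that $\ell_-$ also satisfies~\eqref{a5} and its conjugate. So does
the functional $\ell_--\ell_-(1)\ell$, which in addition vanishes on $1$. If it
were not zero, its lowest non-zero coefficient would vanish on $1$ and on the
ideal generated by all $\del_iD_v$ and $\delb_iD_v$. This is the maximal ideal,
because the critical point $v$ is non-degenerate. Therefore
$\ell_-=\ell_-(1)\ell$. Since $I$ fixes holomorphic and anti-holomorphic germs, we
conclude that
\begin{equation}\label{a6}
\ell_+(g)=\tilde a(v)\,g(v),\qquad
\ell_+(\bar g)=\tilde a(v)\,\overline{g(v)},\qquad\text{where }
\tilde a(v)=\ell_+(1).
\end{equation}

It remains to show that $\tilde a(v)$ is constant. Differentiating its defining
integral with respect to $v^i$ gives
\begin{equation*}
\hbar\,\frac{\del\tilde a}{\del v^i}
=\ell_+\bigl(\Phi_i(v,\bar x)-\Phi_i(v,\bar v)
+\hbar\Psi_i(v,\bar x)-\hbar\Psi_i(v,\bar v)\bigr).
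\end{equation*}
The argument of $\ell_+$ is anti-holomorphic in $x$ and vanishes at $x=v$, so the
right-hand side is zero by~\eqref{a6}. The coefficients of $\tilde a$ are real and
$M$ is connected, so they are constant.
\end{proof}

\end{document}
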